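\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator*{\colim}{colim}

\title{Derived mapping spaces of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
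Let $\cG$ be the localization of the category of graphs at the weak equivalences of discrete homotopy theory.
The nerve functor from $\cG$ to spaces is known not to be an equivalence.
We show that it is the Postnikov completion of $\cG$, and we compute the mapping spaces of $\cG$ when the target is truncated or the source is a subdivided nonpositively curved cubical complex.
We also realize the classifying spaces of all hyperbolic, Helly, systolic and Coxeter groups by finite graphs, and show that $\cG$ does not have countable products.
\end{abstract}

\section*{Introduction}

Discrete homotopy theory \cite{BKLW,BBLL} supplies the category of graphs with two classes of maps that one may wish to invert.
Inverting the homotopy equivalences gives an $\infty$-category $\cH$.
Inverting the weak equivalences, i.e.\ the maps inducing isomorphisms on all discrete homotopy groups, gives an $\infty$-category $\cG$.
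The cubical nerve of a graph defines a functor $N \colon \cG \to \cS$ to the $\infty$-category of spaces.

The mapping spaces of $\cH$ were determined by Arakawa, Carranza and Kapulkin as an application of their Derived Mapping Space Lemma \cite{ACK}.
For $\cG$, the expected answer was the \emph{discrete homotopy hypothesis}, which asserts that $N$ is an equivalence.
Carranza and Kapulkin proved that $N$ becomes an equivalence once the $n$-equivalences are inverted on both sides \cite{CK26}.
Wille constructed Eilenberg--Mac\,Lane graphs, partial Postnikov systems and Whitehead towers \cite{Wille}, and the hypothesis was established for directed graphs in \cite{EIXYZ}.
For undirected graphs, however, Ivanov and Xu recently disproved it: $S^2 \vee S^2$ is not a nerve, and $\cG$ does not have pushouts \cite{IX}.

This leaves the question of what the nerve does remember about $\cG$, and in particular of when the comparison map
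\[ \cG(G,H) \longrightarrow \Map(NG,NH) \tag{$\ast$} \]
is an equivalence.
Our first result addresses both.

\begin{theorem*}[cf.\ Theorems \ref{thm:main} and \ref{thm:source}]
The nerve exhibits $\cS$ as the Postnikov completion of $\cG$, and every map $X \to NH$ with $n$-truncated fibers lifts uniquely to a morphism of $\cG$ with target $H$.
The map $(\ast)$ is an equivalence
\begin{enumerate}
\item for every $G$, if $NH$ is truncated; and
\item for every $H$, if $G$ is the $1$-skeleton of the $m$-fold subdivision, $m \geq 5$, of a finite nonpositively curved cubical subcomplex of $\mathbb{R}^d$.
\end{enumerate}
\end{theorem*}

The statements about truncated objects are deduced from \cite{CK26} by means of a functorial truncation of graphs.
Statement (2) comes from the Derived Mapping Space Lemma, with the tower of subdivisions serving as the resolution.

Truncation attaches infinitely many cones, so it says nothing about \emph{finite} graphs.
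The finite models of \cite{CK26} are only known to be correct in a range of degrees, and by \cite{IX} the range cannot be removed in general.
Our second result gives finite models that are correct in all degrees.

\begin{theorem*}[cf.\ Theorem \ref{thm:finite}]
If $\Gamma$ is a hyperbolic, Helly, systolic or finitely generated Coxeter group, then there is a finite graph whose nerve is a $K(\Gamma,1)$.
\end{theorem*}

From these theorems and the earlier work we obtain:
\begin{itemize}
\item Moore--Postnikov factorizations for all morphisms of $\cG$ (Corollary \ref{cor:moore});
\item finite graph models, with the expected derived mapping spaces, for all closed negatively curved manifolds (Corollary \ref{cor:manifolds});
\item the failure of countable products in $\cG$ (Corollary \ref{cor:products}).
\end{itemize}
We also observe that $\cH$ does not have pullbacks (Proposition \ref{prop:pullbacks}), complementing the result on pushouts in \cite{CKK}.

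These results fall short of a full description of $\cG$.
In particular, we were not able to decide whether every infinite loop space is a nerve, or whether a finite graph can be a $K(A,n)$ with $A \neq 0$ and $n \geq 2$.

\paragraph{Organization and conventions.}
Section \ref{sec:prelim} fixes notation and states the results we use.
Section \ref{sec:main} computes the mapping spaces, Section \ref{sec:finite} constructs the finite graphs, and Section \ref{sec:cons} contains the applications.
Throughout, $n \geq 0$.
An \emph{$n$-equivalence} is a map inducing a bijection on $\pi_0$ and isomorphisms on $\pi_i$ for $i \leq n$ at all base points.
A map of spaces is \emph{$n$-truncated} if its homotopy fibers are.

\section{Preliminaries} \label{sec:prelim}

A \emph{graph} is a set with a reflexive symmetric relation $\sim$, and graph maps preserve the relation.
We write $I_m$ for the path with vertices $0, \dots, m$, and $\bx$ for the box product.
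The graph $\Hom(G,H)$ has the graph maps as vertices, with $f \sim g$ if $f(x) \sim g(x)$ for all $x$.
Two maps are \emph{homotopic} if they lie in one component of $\Hom(G,H)$.

The $k$-cubes of the cubical set $N_m G$ are the maps $I_m^{\bx k} \to G$.
The functor $N_m$ has a left adjoint $|{-}|_m$, which takes geometric products to box products.
Collapsing the first and the last edge of a path alternately gives maps $N_m \to N_{m+1}$, with colimit $N_\infty$.
We write $NG$ for the homotopy type of $N_1 G$.
A graph map is a \emph{weak equivalence}, or an \emph{$n$-equivalence}, if its image under $N$ is one.
Homotopic graph maps have homotopic nerves.

\begin{theorem}[{\cite[\S\S4--5]{CK24}}] \label{thm:CK24}
The cubical set $N_\infty G$ is a Kan complex, the maps $N_m G \to N_\infty G$ are weak equivalences, and the homotopy groups of $NG$ are the discrete homotopy groups of $G$.
The weak equivalences are part of a fibration category structure on $\Graph$ for which $N_\infty$ is exact.
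\end{theorem}

It follows that $\cG$ has finite limits and that $N \colon \cG \to \cS$ preserves them \cite[\S7.5]{Cisinski}.
Every morphism of $\cG$ is the inverse of a weak equivalence followed by a graph map \cite{Brown}, so $N$ is conservative.
Hence $N$ also reflects finite limits.

\begin{theorem}[{Derived Mapping Space Lemma, \cite[Thm.~2.2]{ACK}}] \label{thm:DMSL}
Let $(\cC,W)$ be a relative $\infty$-category and let $Y_\bullet \colon \cI \to Y \downarrow \cC$ be a diagram.
Suppose that $\cI$ is weakly contractible, that each $Y \to Y_i$ becomes invertible in $\cC[W^{-1}]$, and that the presheaf $\colim_i \cC(-,Y_i)$ inverts $W$.
Then this presheaf is equivalent, under $\cC(-,Y)$, to $\cC[W^{-1}](-,Y)$.
\end{theorem}

Such a diagram is called a \emph{resolution} of $Y$.
In \cite[\S3 and App.~B]{ACK}, the lemma is used to prove that
\begin{equation} \label{eq:naive}
\cH(G,H) \simeq N\Hom(G,H),
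\end{equation}
naturally with respect to graph maps in both variables.
Homotopy equivalences are weak equivalences, so $\cG$ is a localization of $\cH$.

\begin{proposition} \label{prop:point}
The functor $N \colon \cG \to \cS$ is corepresented by $I_0$.
\end{proposition}
\begin{proof}
By \eqref{eq:naive}, the functor $\cH(I_0,-)$ is $N$, which inverts weak equivalences.
So the identity of $I_0$ is a resolution in $\cH^{\mathrm{op}}$ indexed by a point, and Theorem \ref{thm:DMSL} applies.
\end{proof}

We need two more results on the discrete homotopy hypothesis.

\begin{theorem}[{\cite[Thm.~4.5]{CK26}}] \label{thm:CK26}
The functor $\tau_{\leq n} N$ induces an equivalence from the $\infty$-categorical localization of $\Graph$ at the $n$-equivalences to the $\infty$-category $\cS_{\leq n}$ of $n$-truncated spaces.
\end{theorem}

\begin{theorem}[{\cite[Thm.~6.1]{IX}}] \label{thm:IX}
There are finite complexes $X_i$ and essential maps $\alpha_i \colon X_i \to S^2 \vee S^2$, $i \geq 0$, with the following property.
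For every graph $G$ and every map $f \colon S^2 \vee S^2 \to NG$, the composite $f\alpha_i$ is null-homotopic for all large $i$.
\end{theorem}

Finally, nerves can be computed from covers in a range of degrees.
This observation goes back to \cite{BGJW} and is central to \cite{CK26}.

\begin{lemma} \label{lem:cover}
Let $(G_\alpha)$ be a family of subgraphs of $G$ such that every map $I_1^{\bx k} \to G$ with $k \leq n+1$ factors through some $G_\alpha$.
Then $\bigcup_\alpha N_1 G_\alpha \to N_1 G$ is an $n$-equivalence.
\end{lemma}
\begin{proof}
The target is obtained from the source by attaching cells of dimension at least $n+2$.
\end{proof}

\section{The mapping space theorems} \label{sec:main}

\subsection*{Truncated targets}

We begin by killing the homotopy groups of a graph above a given degree.
Wille also constructs such truncations \cite{Wille}.
We need them to be functorial, so we give the construction in full.

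Let $S^k_m = |\partial \square^{k+1}|_m$ be the boundary of the grid $I_m^{\bx (k+1)}$.

\begin{lemma} \label{lem:sphere}
If $k > n$ and $m \geq n+2$, then $S^k_m \to I_0$ is an $n$-equivalence.
\end{lemma}
\begin{proof}
Let $P$ be the poset of nonempty sets of facets of the grid that contain no two opposite facets.
It is the face poset of the boundary of a cross-polytope, so its nerve is a $k$-sphere.
For $\sigma \in P$, let $U_\sigma \subseteq S^k_m$ be the subgraph induced on the vertices lying on no facet outside $\sigma$.

Each $U_\sigma$ is contractible.
Indeed, by symmetry we may assume that $\sigma$ consists of the facets $x_1 = 0, \dots, x_s = 0$.
Then $U_\sigma$ is given by
\[ 0 \leq x_i < m \ \ (i \leq s), \qquad 1 \leq x_i < m \ \ (i > s), \qquad x_1 \cdots x_s = 0. \]
For fixed $i$, lowering $x_i$ by one unless it has its least allowed value is a self-map adjacent to the identity.
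A composite of such maps is constant.

For each cube of $\bigcup_\sigma N_1 U_\sigma$ there is a least $\sigma$ containing it, namely the set of facets met by its image.
This union is therefore the homotopy colimit over $P$ of the $N_1 U_\sigma$, and so is equivalent to $S^k$.
The image of a cube of dimension at most $n+1$ has diameter less than $m$, so it cannot meet two opposite facets.
We conclude by Lemma \ref{lem:cover}.
\end{proof}

\begin{proposition} \label{prop:truncation}
There is a functor $T_n \colon \Graph \to \Graph$ and a natural $n$-equivalence $\eta \colon G \to T_n G$ such that $N T_n G$ is $n$-truncated.
\end{proposition}
\begin{proof}
The \emph{cone} on a graph $S$ is $S \bx I_{n+2}$ with $S \bx \{n+2\}$ collapsed to a vertex, the \emph{apex}.
We call the second coordinate the \emph{level}.
Form $G'$ from $G$ by attaching a cone, at level $0$, along every map $f \colon S^k_m \to G$ with $k > n$ and $m \geq n+2$.
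This is functorial in $G$.

Let $B \subseteq G'$ be obtained by deleting the apices.
Lowering levels deforms $B$ onto $G$.
Let $C_f$ be the part of the cone of $f$ of positive level.
Raising levels contracts $C_f$, and $B \cap C_f \cong S^k_m \bx I_n$.
A cube of dimension at most $n+1$ whose image contains an apex cannot reach level $0$, so it lies in some $C_f$.
All other cubes lie in $B$.
By Lemma \ref{lem:cover}, $NG'$ receives an $n$-equivalence from the homotopy pushout of
\[ \coprod_f \ast \longleftarrow \coprod_f N S^k_m \longrightarrow NG. \]
The left map is an $n$-equivalence by Lemma \ref{lem:sphere}, and $\tau_{\leq n} \colon \cS \to \cS_{\leq n}$ preserves pushouts.
Hence $G \to G'$ is an $n$-equivalence.

Let $T_n G$ be the union of $G \subseteq G' \subseteq G'' \subseteq \cdots$.
Each $N_m$ preserves this union, so $G \to T_n G$ is an $n$-equivalence.
For $k > n$, a map $S^k \to N T_n G$ is represented by a cubical map $\partial\square^{k+1} \to N_\infty T_n G$.
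This lands in $N_m G^{(j)}$ for some $j$ and some $m \geq n+2$.
It therefore factors through $N_m f$, where $f \colon S^k_m \to G^{(j)}$ is its adjoint.
Since $f$ becomes null-homotopic in $G^{(j+1)}$, the original map is null-homotopic.
\end{proof}

An object of an $\infty$-category with finite limits is $n$-truncated when a suitable iterated diagonal is invertible.
As $N$ is left exact and conservative, the full subcategory $\cG_{\leq n}$ of $n$-truncated objects consists of the graphs with $n$-truncated nerve.

\begin{theorem} \label{thm:main}
\leavevmode
\begin{enumerate}
\item The functor $T_n$ induces a left adjoint to the inclusion $\cG_{\leq n} \subseteq \cG$, and $N$ restricts to an equivalence $\cG_{\leq n} \simeq \cS_{\leq n}$.
Consequently $N$ is equivalent to the Postnikov completion functor $\cG \to \lim_n \cG_{\leq n}$.
\item If $p \colon H \to H'$ is a morphism of $\cG$ and $Np$ is $n$-truncated, then for every graph $G$ the square
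\[ \begin{tikzcd}
\cG(G,H) \ar[r] \ar[d] & \Map(NG,NH) \ar[d] \\
\cG(G,H') \ar[r] & \Map(NG,NH')
\end{tikzcd} \]
is a pullback.
In particular, $(\ast)$ is an equivalence when $NH$ is truncated.
\item For every graph $H$, the nerve induces an equivalence $(\cG_{/H})_{\leq n} \simeq (\cS_{/NH})_{\leq n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) An $n$-equivalence between $n$-truncated spaces is an equivalence.
So $T_n$ sends $n$-equivalences to weak equivalences, and $T_n$ and $\eta$ descend to $\cG$.
For the same reason, $\eta_{T_n G}$ and $T_n \eta_G$ are invertible in $\cG$.
By \cite[Prop.~5.2.7.4]{HTT}, $T_n$ is a reflection onto its essential image, which is $\cG_{\leq n}$.

The composite $\Graph \to \cG \to \cG_{\leq n}$ inverts the $n$-equivalences.
Conversely, a functor on $\Graph$ that inverts the $n$-equivalences inverts the weak equivalences and the maps $\eta$.
It thus factors essentially uniquely through this composite \cite[Prop.~5.2.7.12]{HTT}.
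So $\cG_{\leq n}$ is the localization of $\Graph$ at the $n$-equivalences.
Since $N T_n \simeq \tau_{\leq n} N$, Theorem \ref{thm:CK26} shows that $N \colon \cG_{\leq n} \to \cS_{\leq n}$ is an equivalence.

The functor $N$ carries the units of the reflections to truncation maps of spaces, hence Postnikov towers to Postnikov towers.
This gives $\lim_n \cG_{\leq n} \simeq \lim_n \cS_{\leq n} \simeq \cS$, compatibly with the functors from $\cG$.

(2) If $NH$ is $r$-truncated, then by (1)
\[ \cG(G,H) \simeq \cG(T_r G, H) \simeq \Map(\tau_{\leq r} NG, NH) \simeq \Map(NG,NH). \]
For the general case put $r = n+1$.
We claim that an $n$-truncated map of spaces $X \to Y$ is the pullback of $\tau_{\leq r} X \to \tau_{\leq r} Y$.
Indeed, the induced maps on fibers are $n$-equivalences by the long exact sequences.
The fibers of the second map are $n$-truncated as well, because $\pi_{n+1} X \to \pi_{n+1} Y$ is injective.
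This proves the claim.

Since $N$ reflects pullbacks, $H \simeq H' \times_{T_r H'} T_r H$.
Apply $\cG(G,-) \to \Map(NG,N-)$ to this pullback square.
The result is an equivalence at $T_r H$ and at $T_r H'$, so the square in the statement is a pullback.

(3) Full faithfulness follows from (2) by passing to vertical fibers.
Given an $n$-truncated map $X \to NH$, use (1) to lift $\tau_{\leq r} X \to \tau_{\leq r} NH$ to a morphism $E \to T_r H$.
By the claim above, the nerve of $H \times_{T_r H} E$ is equivalent to $X$ over $NH$.
\end{proof}

\subsection*{Nonpositively curved sources}

The next two lemmas recognize aspherical graphs, and are used again in Section \ref{sec:finite}.

\begin{definition}
A nonempty graph $E$ is \emph{finitely contractible} if the inclusion of every finite subgraph of $E$ is homotopic to a constant map.
\end{definition}

The nerve of such a graph is contractible, since every map from a sphere to $NE$ factors through the nerve of a finite subgraph.

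\begin{lemma} \label{lem:descent}
Let $\ell \colon E \to \mathbb{N}$ be a function on the vertices of a graph that vanishes at exactly one vertex.
Suppose that for every finite induced subgraph $F$ on which $\ell$ is not identically zero, there is a graph map $\varphi \colon F \to E$ with $\varphi(x) \sim x$ and $\ell(\varphi(x)) \leq \ell(x)$ for all $x \in F$, the inequality being strict for some $x$.
Then $E$ is finitely contractible.
\end{lemma}
\begin{proof}
The inclusion of $F$ is homotopic to $\varphi$, which factors through the subgraph induced on $\varphi(F)$.
Now use induction on $\sum_{x \in F} \ell(x)$.
\end{proof}

The following is a form of the covering theory of \cite{BGJW,KM}.
Two vertices of $E/\Gamma$ are adjacent if they have adjacent representatives.

\begin{lemma} \label{lem:quotient}
Let $\Gamma$ act on a graph $E$ so that $d(x,gx) \geq 5$ for all vertices $x$ and all $g \neq 1$.
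Then $N(E/\Gamma)$ is naturally equivalent to the homotopy orbit space $(NE)_{h\Gamma}$.
In particular, it is a $K(\Gamma,1)$ if $E$ is finitely contractible.
\end{lemma}
\begin{proof}
A vertex of $E$ has at most one neighbor in each orbit.
So a walk in $E/\Gamma$ has a unique lift with prescribed initial vertex.
A closed walk of length at most $4$ lifts to a closed walk, since the ends of the lift lie in one orbit and are at distance at most $4$.
Any two walks in $I_1^{\bx k}$ with the same ends differ by backtracks and squares.
Hence every map $I_1^{\bx k} \to E/\Gamma$ lifts to $E$, uniquely up to $\Gamma$.
Thus $N_1(E/\Gamma)$ is the quotient of $N_1 E$ by a free action.
\end{proof}

Let $K$ be a finite connected subcomplex of the standard cubulation of $\mathbb{R}^d$.
The order and orientation of the axes make it a cubical set, and $|K|_m$ is the $1$-skeleton of its subdivision into cubes of side $1/m$.
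Recall that $K$ is \emph{nonpositively curved} if its vertex links are flag complexes; its universal cover is then a CAT(0) cube complex \cite{BH}.

\begin{theorem} \label{thm:source}
If $K$ is nonpositively curved and $m \geq 5$, then for every graph $H$ the maps
\[ \cG(|K|_m, H) \longrightarrow \Map(N|K|_m, NH) \longrightarrow \Map(K, NH) \]
are equivalences, the second being restriction along the unit $K \to N_m|K|_m$.
\end{theorem}
\begin{proof}
We show that the tower $|K|_m \leftarrow |K|_{m+1} \leftarrow \cdots$ is a resolution in $\cH^{\mathrm{op}}$.
Its indexing category is weakly contractible.

Put $\Gamma = \pi_1 K$.
For $j \geq 5$, let $E_j$ be the $1$-skeleton of the $j$-fold subdivision of the universal cover, so that $|K|_j = E_j/\Gamma$.
We check the hypothesis of Lemma \ref{lem:descent} for the distance $\ell$ from a vertex $o$.
Among the finitely many half-spaces of the subdivided cover that meet $F$ and avoid $o$, choose a minimal one $\mathfrak{h}$.
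In a CAT(0) cube complex, a vertex of $\mathfrak{h}$ with no neighbor outside $\mathfrak{h}$ lies in a strictly smaller half-space.
So each $x \in F \cap \mathfrak{h}$ has a neighbor $\varphi(x)$ outside $\mathfrak{h}$, which is unique and closer to $o$.
Put $\varphi(x) = x$ for the other $x \in F$.
The carrier of a hyperplane is convex and is a product with an interval, so $\varphi$ is a graph map.
Hence $E_j$ is finitely contractible.

A closed walk of length at most $4$ in $|K|_j$ has $\ell_\infty$-diameter less than $1/2$.
It lies in the open star of a vertex of $K$ and is therefore null-homotopic in $K$.
So Lemma \ref{lem:quotient} applies to $E_j$.
The map $|K|_{j+1} \to |K|_j$ is defined cube by cube and lifts to a $\Gamma$-equivariant map $E_{j+1} \to E_j$.
It is thus a weak equivalence.

Next, by \eqref{eq:naive} and cofinality of the diagonal,
\[ \colim_j \cH(|K|_j,H) \simeq \colim_{j,l} N_l \Hom(|K|_j,H) \cong \colim_j N_j \Hom(|K|_j,H). \]
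A $k$-cube of $N_j \Hom(|K|_j,H)$ is a map $|\square^k \otimes K|_j \to H$.
As $K$ is finite, the $k$-cubes of the colimit are the maps $\square^k \otimes K \to N_\infty H$.
Since $N_\infty H$ is a Kan complex, the colimit is $\Map(K,NH)$.
This functor of $H$ inverts weak equivalences, so the tower is a resolution.

Theorem \ref{thm:DMSL} gives a natural equivalence $\cG(|K|_m,H) \simeq \Map(K,NH)$ which sends the identity of $|K|_m$ to the unit.
By the Yoneda lemma it is the composite in the statement.
By Theorem \ref{thm:main}, the unit then induces an equivalence on maps into every truncated space.
So the unit is an equivalence, and both maps are equivalences for all $H$.
\end{proof}

\section{Finite classifying graphs} \label{sec:finite}

By Lemma \ref{lem:quotient}, a finite $K(\Gamma,1)$ arises from any finitely contractible graph on which $\Gamma$ acts with finitely many orbits of vertices and with displacement at least $5$.
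One cannot simply subdivide to increase the displacement, since this may change the nerve in high degrees.
We instead replace points by tuples of nearby points.

Two simplicial maps $\varphi, \psi \colon Y \to X$ are \emph{contiguous} if $\varphi(\sigma) \cup \psi(\sigma)$ is a simplex for each simplex $\sigma$ of $Y$.
Call a nonempty simplicial complex \emph{finitely contractible} if the inclusion of each finite subcomplex is joined to a constant map by a finite chain of contiguous maps.

\begin{definition}
The \emph{Hamming graph} $\Ham(X)$ of a simplicial complex $X$ has as vertices the tuples $(x_1, \dots, x_5)$ of vertices of $X$, repetitions allowed, that span a simplex.
Two tuples are adjacent if they differ in at most one coordinate.
\end{definition}

This is an ordered variant of the connectivity graphs of \cite{BKLW}.
When $X$ is the full simplex on a group, it plays the role of Milnor's join; Wille's $K(\Gamma,1)$ graphs are also modeled on Milnor's construction \cite{Wille}.

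A simplicial action on a locally finite complex is \emph{geometric} if it has finite stabilizers and finitely many orbits of vertices.

\begin{proposition} \label{prop:hamming}
If $\Gamma$ acts geometrically on a finitely contractible simplicial complex $X$, then some finite graph has nerve $K(\Gamma,1)$.
\end{proposition}
\begin{proof}
We first make the action free on vertices.
Let $R$ be a set of representatives for the vertex orbits, and define $p \colon \Gamma \times R \to X$ by $p(g,v) = gv$.
Let $X'$ be the complex on $\Gamma \times R$ whose simplices are the sets that $p$ maps onto simplices.
The fibers of $p$ are finite, so $\Gamma$ acts geometrically on $X'$.
Any section $s$ of $p$ on vertices is simplicial, and $sp$ is contiguous to the identity.
So $X'$ is finitely contractible, and we replace $X$ by it.

Let $\varphi, \psi \colon Y \to X$ be contiguous.
For $0 \leq j \leq 5$, put
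\[ h_j(y_1, \dots, y_5) = (\psi y_1, \dots, \psi y_j, \varphi y_{j+1}, \dots, \varphi y_5). \]
By contiguity $h_j$ maps $\Ham(Y)$ to $\Ham(X)$, and it is a graph map because it acts coordinatewise.
The maps $h_j$ and $h_{j+1}$ differ in one coordinate only, so they are adjacent.
Thus $\Ham(\varphi)$ and $\Ham(\psi)$ are homotopic.
Every finite subgraph of $\Ham(X)$ lies in $\Ham(Y)$ for a finite subcomplex $Y$, so $\Ham(X)$ is finitely contractible.

An element $g \neq 1$ changes all five coordinates of a tuple, and so moves it by at least $5$.
There are finitely many orbits of tuples because the action on $X$ is geometric.
By Lemma \ref{lem:quotient}, $\Ham(X)/\Gamma$ is the required graph.
\end{proof}

A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex, and \emph{bridged} if it has no isometrically embedded cycle of length greater than $3$.
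A group is \emph{Helly}, respectively \emph{systolic}, if it acts geometrically on such a graph \cite{CCGHO,Chepoi}.

\begin{theorem} \label{thm:finite}
If $\Gamma$ is a hyperbolic, Helly, systolic or finitely generated Coxeter group, then there is a finite graph $B_\Gamma$ with $NB_\Gamma \simeq K(\Gamma,1)$.
\end{theorem}
\begin{proof}
In the first three cases we apply Proposition \ref{prop:hamming} to the clique complex of a graph.
Let $F$ be a finite set of vertices and $v \in F$.
Suppose that a vertex $v'$ is adjacent to every $w \in F$ with $w \sim v$, including $v$ itself.
Then the map on the subcomplex spanned by $F$ that sends $v$ to $v'$ and fixes the other vertices is contiguous to the inclusion.
In this situation we say that $v$ \emph{can be moved} to $v'$.

\emph{Hyperbolic groups.}
We follow Rips's argument for the contractibility of his complex \cite[III.$\Gamma$.3]{BH}.
Choose $\delta$ such that a word metric satisfies
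\[ d(a,b) + d(c,e) \leq \max\{ d(a,c) + d(b,e),\ d(a,e) + d(b,c) \} + 2\delta. \]
Fix an integer $s \geq \max(1,2\delta)$, and join elements of $\Gamma$ at distance at most $2s$.
Let $v \neq 1$ have maximal word length $|v|$ in $F$.
If $|v| \leq s$, then $v$ can be moved to $1$.
Otherwise let $v'$ lie on a geodesic from $1$ to $v$ with $d(v',v) = s$.
For $w \in F$ with $d(v,w) \leq 2s$, we get
\[ d(v',w) + |v| \leq \max\{ |v'| + d(w,v),\ s + |w| \} + 2\delta \leq |v| + s + 2\delta. \]
So $d(v',w) \leq 2s$, and $v$ can be moved to $v'$.
Induction on $\sum_{w \in F} |w|$ shows that the clique complex is finitely contractible.

\emph{Helly groups.}
Fix a vertex $o$, and let $v \in F$ be at maximal distance $r > 0$ from $o$.
The ball of radius $r-1$ about $o$ and the unit balls about the $w \in F$ with $w \sim v$ intersect pairwise.
The vertex $v$ can be moved to any common vertex of these balls, and we conclude as before.

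\emph{Systolic groups.}
Every $F$ lies in a ball.
Balls in a bridged graph are convex \cite{Chepoi}, so in our case they are finite bridged graphs.
By \cite{AF}, a finite bridged graph is dismantlable.
This means that it can be reduced to one vertex by successively moving a vertex to another remaining vertex.

\emph{Coxeter groups.}
Here we use a different argument, which folds along walls.
Let $d$ be the word metric for the Coxeter generators, and put $\ell(x) = d(1,x)$.
Each reflection $t$ splits $\Gamma$ into two half-spaces according to the sign of $\ell(tx) - \ell(x)$.
They are interchanged by $t$, and the edges of the Cayley graph joining them are those of the form $\{x,tx\}$.

Brink and Howlett proved that only finitely many half-spaces are minimal among those containing $1$ \cite{BrH}.
By translation, there is $D \geq 1$ with the following property: if $\mathfrak{h}$ is a half-space of $t$, and $x \in \mathfrak{h}$ satisfies $d(x,tx) > D$, then $x$ lies in a half-space strictly contained in $\mathfrak{h}$.
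Let $E$ be the graph on $\Gamma$ joining elements at distance at most $D$.

We apply Lemma \ref{lem:descent} to $E$.
Among the finitely many half-spaces that meet $F$ and avoid $1$, choose a minimal one $\mathfrak{h}$, with reflection $t$.
Put $\varphi(x) = tx$ for $x \in \mathfrak{h}$, and $\varphi(x) = x$ otherwise.
This map sends each edge of the Cayley graph to an edge or a vertex.
So it does not increase $d$, and is a graph map $E \to E$.
It strictly decreases $\ell$ on $\mathfrak{h}$.
By minimality of $\mathfrak{h}$, we have $d(x,\varphi(x)) \leq D$ for all $x \in F$.
Thus $E$ is finitely contractible.

It remains to increase the displacement.
The group $\Gamma$ is finitely generated and linear, hence residually finite.
Choose a finite quotient $Q$ in which all nontrivial elements of length at most $4D$ survive, and let $\Delta$ be the full simplex on the set $Q$.
The categorical product $E \times \Ham(\Delta)$ is finitely contractible, as one sees by contracting one factor at a time.
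The diagonal action of $\Gamma$ on it has finitely many orbits.
Suppose $g$ moves a vertex $(x,y)$ by at most $4$.
The second factor shows that $g$ is trivial in $Q$, and the first that $\ell(x^{-1}gx) \leq 4D$.
Hence $g = 1$, and Lemma \ref{lem:quotient} applies.
\end{proof}

\section{Consequences} \label{sec:cons}

Although $\cG$ lacks pushouts, it has the factorizations on which obstruction theory rests.
The following extends the Postnikov systems and Whitehead towers of \cite{Wille} to arbitrary morphisms.

\begin{corollary} \label{cor:moore}
Every morphism $G \to H$ of $\cG$ has an essentially unique factorization $G \to E \to H$ lifting the $n$-th Moore--Postnikov factorization of $NG \to NH$.
\end{corollary}
\begin{proof}
The second map of that factorization is $n$-truncated, so it lifts uniquely by Theorem \ref{thm:main}(3).
The first then lifts uniquely by Theorem \ref{thm:main}(2).
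\end{proof}

Combining our two theorems gives finite graphs for which all homotopy groups, all homology groups and all incoming mapping spaces are known.

\begin{corollary} \label{cor:manifolds}
Let $M$ be a closed connected Riemannian manifold of negative sectional curvature, or the classifying space of a Garside group or of an Artin group of type FC.
Then there is a finite graph $B$ with $NB \simeq M$, and $\cG(G,B) \simeq \Map(NG,M)$ for every graph $G$.
\end{corollary}
\begin{proof}
In the first case $M$ is aspherical with hyperbolic fundamental group \cite{BH}.
The groups in the other cases are Helly \cite{HO}.
Apply Theorem \ref{thm:finite} and Theorem \ref{thm:main}(2).
\end{proof}

Each stage of the Postnikov tower of a space is a nerve.
The stages cannot in general be assembled, even into a product.

\begin{corollary} \label{cor:products}
The space $\prod_n \tau_{\leq n}(S^2 \vee S^2)$ is a countable product of nerves, but it is not a homotopy retract of a nerve.
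The $\infty$-category $\cG$ does not have countable products.
\end{corollary}
\begin{proof}
Call this space $Y$.
By Theorem \ref{thm:main}(1), its factors are the nerves of graphs $G_n$.
Let $\iota \colon S^2 \vee S^2 \to Y$ be the canonical map.
Each $\alpha_i$ of Theorem \ref{thm:IX} remains essential in $\tau_{\leq n}(S^2 \vee S^2)$ for $n \geq \dim X_i$, so every $\iota\alpha_i$ is essential.
If some $j \colon Y \to NG$ had a left homotopy inverse, then $j\iota$ would contradict Theorem \ref{thm:IX}.

By Proposition \ref{prop:point}, $N$ preserves all limits that exist in $\cG$.
A product of the $G_n$ would therefore have nerve $Y$.
\end{proof}

We end with the localization at homotopy equivalences, where \eqref{eq:naive} shows that even finite limits are missing.

\begin{proposition} \label{prop:pullbacks}
Let $C_5$ be the $5$-cycle, with a base vertex.
The cospan $I_0 \to C_5 \leftarrow I_0$ has no pullback in $\cH$.
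Hence the homotopy equivalences are not the weak equivalences of a fibration category structure on $\Graph$.
\end{proposition}
\begin{proof}
A pullback $P$ would give bijections $\pi_0 \cH(G,P) \cong \pi_1 \cH(G,C_5)$, natural in $G$, with the constant map as base point.
Let $G$ have vertex set $\mathbb{N}$ and no edges between distinct vertices, and restrict along all the maps $I_0 \to G$.
The map $\pi_0 \cH(G,P) \to \prod_{\mathbb{N}} \pi_0 \cH(I_0,P)$ is surjective, since every sequence of vertices of $P$ is a graph map $G \to P$.
On the other hand, by \eqref{eq:naive} an element of $\pi_1 \cH(G,C_5)$ is represented by a sequence of closed walks in $C_5$ of one common length.
Its image in $\prod_{\mathbb{N}} \pi_1 NC_5 \cong \mathbb{Z}^{\mathbb{N}}$ is thus a bounded sequence.
This contradicts surjectivity.
The last assertion follows because the localization of a fibration category has pullbacks.
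\end{proof}

\end{document}
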